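# On the discrepancy of quadratic forms on the discrete cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random choice of $n$ signs makes $n$ given linear forms with bounded coefficients of size $O(\sqrt{n\log n})$, and Spencer's theorem removes the logarithm. We prove the corresponding theorem for quadratic forms. If $A_1,\dots,A_m$, $m\ge n$, are real symmetric $n\times n$ matrices of operator norm at most $1$, then there is an $x\in\{-1,1\}^n$ with
$$|\langle A_ix,x\rangle-\operatorname{tr}A_i|\le C\sqrt{n\log(2m/n)},\qquad i=1,\dots,m.$$
The bound is of the best possible order and contains Spencer's theorem. The same method gives a set of nonnegative integers in which the number of representations of $l$ as a sum of two elements is $l/4+O(\sqrt l)$, an error term of the least possible order. We also show that the logarithm cannot be removed for systems containing both linear and quadratic forms.

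## 1. Introduction and Notation

Let $\mathcal S_n$ be the space of real symmetric $n\times n$ matrices, with the inner product $\langle X,Y\rangle:=\operatorname{tr}(XY)$. We write $\|X\|_2$ for the Hilbert–Schmidt norm, $\|X\|$ for the operator norm, and $|x|$ for the Euclidean norm of a vector. A linear map $T:\mathbb R^d\to\mathcal S_n$ is a *contraction* if $\|Tu\|_2\le|u|$ for all $u$.

A matrix is *hollow* if its diagonal is zero. The hollow part $X^\circ$ of $X$ satisfies $\|X^\circ\|\le2\|X\|$. For $x,y\in\mathbb R^n$ let
$$x\circ y:=\tfrac12(xy^T+yx^T)^\circ,$$
so that $\langle A,x\circ y\rangle=\langle Ax,y\rangle$ for every hollow $A\in\mathcal S_n$. For a finite sequence $c$ let $\|\widehat c\|_\infty:=\max_{|z|=1}|\sum_jc_jz^j|$. The letters $g,g'$ denote independent standard Gaussian vectors, and $C$ denotes an absolute constant that may change from line to line.

Spencer [Sp-85] proved that for any $b_1,\dots,b_m\in[-1,1]^n$, $m\ge n$, there is an $x\in\{-1,1\}^n$ with
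$$\max_i|\langle b_i,x\rangle|\le C\sqrt{n\log(2m/n)}.\tag{1.1}$$
Geometric proofs are due to Gluskin [Gl-89] and Giannopoulos [Gi-97], and constructive ones to Bansal [Ba-10], Lovett and Meka [LM-15], and Rothvoss [R-17]. See [BN-26] for a recent account. Akbas and Sra [AS-26] have proved the matrix version, which bounds $\|\sum x_jA_j\|$. In all these results the quantity to be made small is a convex function of the signs.

Several classical problems are instead quadratic in the signs, and random choice loses the same logarithm in them.

One concerns the autocorrelations $\sum_jx_jx_{j+k}$ of a binary sequence of length $n$. Their study by probabilistic methods goes back to Moon and Moser [MM-68], and for a long time the best bound for their maximum had order $\sqrt{n\log n}$; see [Sc-16]. The bound $O(\sqrt n)$ was obtained only recently in [X-26].

Another concerns the number $R_{\mathcal A}(l)$ of ordered pairs of elements of a set $\mathcal A$ of nonnegative integers with sum $l$. Erdős and Sárközy [ES-85] showed that $R_{\mathcal A}(l)=F(l)+o(\sqrt{F(l)})$ is impossible if $F$ increases to infinity and $F(l)=o(l/\log^2l)$. For sufficiently regular $F$ they constructed random sets with error $O(\sqrt{F(l)\log l})$ in [ES-86]. Main terms of linear size are considered by Sándor [Sa-20].

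These examples lead to the following question. We do not know of an earlier formulation in this generality.

**Problem 1.1.** *Does (1.1) hold for arbitrary quadratic forms with trace zero and operator norm at most one?*

We answer it affirmatively. The usual partial colouring argument meets two obstacles. The set on which the forms are small is not convex. Also, fixing some of the signs creates linear terms, and the assertion is false when arbitrary bounded linear forms are allowed alongside the quadratic ones (Theorem 2.4).

## 2. New Results

**Theorem 2.1.** *Let $m\ge n$, and let $A_1,\dots,A_m\in\mathcal S_n$ satisfy $\|A_i\|\le1$. There is an $x\in\{-1,1\}^n$ such that*
$$|\langle A_ix,x\rangle-\operatorname{tr}A_i|\le C\sqrt{n\log(2m/n)},\qquad i=1,\dots,m.$$

Applied to the forms $\sum_jb_{ij}x_{2j-1}x_{2j}$, the theorem gives (1.1). Since the order of (1.1) is known to be optimal for $n\le m\le2^n$, so is that of Theorem 2.1. Applied to the forms $\sum_jx_jx_{j+k}$, it recovers the bound of [X-26], without using any property of the shifts other than their norms.

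Simultaneous cuts of several graphs were studied by Kühn and Osthus [KO-07]. For many graphs of bounded degree we obtain the following.

**Theorem 2.2.** *Let $G_1,\dots,G_m$, $m\ge n$, be graphs of maximum degree at most $\Delta$ on the same $n$ vertices. There is a partition of the vertices into two classes such that, for every $i$, the number of edges of $G_i$ between the classes differs from half the number of its edges by at most $C\Delta\sqrt{n\log(2m/n)}$.*

The method also allows the tolerance to vary from one form to another.

**Theorem 2.3.** *There are signs $x_0,x_1,\dots$ such that*
$$\Big|\sum_{i+j=l}x_ix_j\Big|\le C\sqrt l,\qquad l\ge1.$$
*There is a set $\mathcal A$ of nonnegative integers such that*
$$|R_{\mathcal A}(l)-l/4|\le C\sqrt l,\qquad l\ge1,$$
*while no set satisfies $R_{\mathcal A}(l)=l/4+o(\sqrt l)$.*

The last assertion is an instance of the classical argument of Erdős and Fuchs [EF-56]. Theorem 2.3 closes the logarithmic gap for the main term $l/4$. It does not close it in the range $F(l)=o(l/\log^2l)$ of [ES-85].

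Our last theorem shows that (1.1) and Theorem 2.1 cannot always be achieved by the same signs.

**Theorem 2.4.** *There is an absolute constant $c>0$ with the following property. For every sufficiently large cube $n$ there are an orthogonal projection $A\in\mathcal S_n$ and vectors $b_1,\dots,b_n\in\{-1,1\}^n$ such that every $x\in\{-1,1\}^n$ satisfies*
$$|\langle Ax,x\rangle-\operatorname{tr}A|\ge\tfrac12n^{2/3}\qquad\text{or}\qquad\max_i|\langle b_i,x\rangle|\ge c\sqrt{n\log n}.$$

The proofs of Theorems 2.1 and 2.3 have two steps. First we show that the error made by random signs splits into an acceptable part and the contribution of a matrix of small operator norm. Then we cancel the second part by resampling a small proportion of the signs with suitable correlations. The resampling makes a smaller error of the same kind, and the process is repeated.

**Problem 2.5.** *If $m<n$, does Theorem 2.1 hold with the bound $C\sqrt m$?*

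## 3. Lemmas

The first two lemmas collect known inequalities.

**Lemma 3.1.** *Let $g,g'$ be independent standard Gaussian vectors in $\mathbb R^d$.*

(a) (Šidák [Si-67]) *For vectors $v_i$ and $t>0$,*
$$\mathbb P(|\langle v_i,g\rangle|\le t\text{ for all }i)\ge\prod_i\mathbb P(|\langle v_i,g\rangle|\le t).$$

(b) (Maurey [M-91]) *For a closed set $U$ of positive Gaussian measure,*
$$\mathbb E\exp(\operatorname{dist}(g,U)^2/4)\le1/\mathbb P(g\in U).$$

(c) (Maurey and Pisier [P-86]) *If $F$ is a Lipschitz map into a finite-dimensional space with a seminorm $\nu$, then*
$$\mathbb E\nu(F(g)-\mathbb EF(g))\le\tfrac\pi2\,\mathbb E\nu(F'(g)g').$$

(d) (See [L-01].) *We have $\operatorname{Var}f(g)\le\mathbb E|\nabla f(g)|^2$ for locally Lipschitz $f$. If $f_1,\dots,f_k$ are $1$-Lipschitz, then*
$$\mathbb E\max_if_i(g)\le\max_i\mathbb Ef_i(g)+\sqrt{2\log k}.$$

(e) (See [J-97].) *If $Y$ is a polynomial of degree at most $2$ in $g$ with values in a Euclidean space, then*
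$$(\mathbb E|Y|^q)^{1/q}\le(q-1)(\mathbb E|Y|^2)^{1/2},\qquad q\ge2.$$
*Hence $k$ such polynomials with $\mathbb E|Y_i|^2\le\delta^2$ satisfy $\mathbb E\max_i|Y_i|\le C\delta\log(2k)$.*

**Lemma 3.2.** (a) (Hanson and Wright; see [RV-13].) *There is an absolute constant $c>0$ such that, for hollow $A\in\mathcal S_n$ with $\|A\|\le1$ and uniformly random $x\in\{-1,1\}^n$,*
$$\mathbb P(|\langle Ax,x\rangle|>t)\le2e^{-ct^2/n},\qquad t>0.$$

(b) (Salem and Zygmund; see [Ka-85].) *If $n\ge2$ and $S$ is an $n\times n$ diagonal matrix with $\|S\|\le1$, then $\mathbb E\|\widehat{Sg}\|_\infty^2\le Cn\log n$.*

For a seminorm $D$ on $\mathcal S_n$ and $0<\gamma\le1$ we define
$$D_\gamma(Z):=\min_{B\in\mathcal S_n}\big\{D(Z-B)+\gamma^{-1}\|B\|\big\}.$$
This is again a seminorm. It measures how well $Z$ can be split in the way described in Section 2.

In Lemmas 3.3 and 3.4 we assume that $3n\le m\le n^2$ and that $A_1,\dots,A_m\in\mathcal S_n$ are hollow with $\|A_i\|\le1$. We put
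$$\kappa:=m/n,\qquad D(Z):=n^{-1/2}\max_i|\langle A_i,Z\rangle|.\tag{3.1}$$

**Lemma 3.3.** *Let $0<\gamma\le1$ and $0\le\sigma\le1$. Let $T:\mathbb R^d\to\mathcal S_n$ be a contraction such that $|T^*A_i|\le\sigma\sqrt n$ for all but at most $n\sigma^4\gamma^2$ indices $i$. Then*
$$\mathbb ED_\gamma(Tg)\le85\,\varphi(\sigma),\qquad\text{where}\quad\varphi(\sigma):=\sigma\sqrt{\log\frac{\kappa}{\sigma\gamma}},\quad\varphi(0):=0.$$

The point is that the logarithm contains $m/n$ rather than $m$. The proof uses Šidák's inequality as in [Gi-97], and the nearest point projection of a Gaussian vector as in [R-17]. The next lemma transfers the estimate to bilinear expressions.

**Lemma 3.4.** *Let $0<\gamma\le1$ and $0\le\delta\le1$. If $S$ is diagonal, $\|S\|\le1$, and $\|S\|_2\le\delta\sqrt n$, then*
$$\mathbb ED_\gamma(g\circ Sg')\le C\delta^{1/2}\sqrt{\log(\kappa/\gamma)}.$$

The correlations used in resampling come from a variant of Krivine's device [Kr-79] of inverting a correlation function entry by entry.

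**Lemma 3.5.** *Let $B\in\mathcal S_n$ be hollow with $\|B\|\le1/4$. There is a smooth odd map $y:\mathbb R^n\to[-1,1]^n$ such that $\|y'(u)\|\le\sqrt2$ for all $u$ and $\mathbb E(y(g)\circ y(g))=B$.*

Let $\eta_\rho$ denote a random diagonal matrix, independent of $g,g'$, whose diagonal entries are independent, equal to $1$ with probability $\rho$ and to $0$ otherwise. The last lemma reduces the existence of good signs to a Gaussian estimate.

**Lemma 3.6.** *Let $D$ be any seminorm on $\mathcal S_n$ that vanishes on diagonal matrices. Suppose that*
$$\mathbb ED_\gamma(g\circ\eta_\rho g')\le\Lambda\rho^{1/8}\log(e/\gamma),\qquad0<\rho,\gamma\le1.\tag{3.2}$$
*Then there is an $x\in\{-1,1\}^n$ with $D(x\circ x)\le C(\Lambda)$, where $C(\Lambda)$ depends only on $\Lambda$.*

**Proof of Lemma 3.3.** Since $\kappa\ge3$, the function $\varphi$ is increasing and concave on $[0,1]$, and
$$\varphi(\sigma)\ge\sigma,\qquad\varphi(\sigma/16)\le\varphi(\sigma)/8.$$
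Every contraction satisfies $|T^*A_i|\le\|A_i\|_2\le\sqrt n$.

Fix $d$, $\gamma$, and the $A_i$. Let $K$ be the least constant such that $\mathbb ED_\gamma(Tg)\le K\varphi(\sigma)$ for all pairs $T,\sigma$ satisfying the hypothesis. This constant is finite. Indeed, if $\sigma<n^{-1/4}$, there are no exceptional indices and $\mathbb ED(Tg)\le m\sigma$. Otherwise $\mathbb ED(Tg)\le m\le mn^{1/4}\sigma$. We will bound $K$ in terms of itself.

Take such a pair with $\sigma>0$, and define $t,\theta>0$ by
$$e^{t^2/2}=\frac{8\kappa}{\sigma^4\gamma^2},\qquad\theta:=32\sigma\gamma.$$
Then $t\sigma\le4\varphi(\sigma)$. Let $Q$ be the orthogonal projection onto the span of the exceptional vectors $T^*A_i$, and let
$$U:=\{u\in\ker Q:\ |\langle T^*A_i,u\rangle|\le t\sigma\sqrt n\ \text{ for all }i\}.$$
On $\ker Q$ all these linear functionals have norm at most $\sigma\sqrt n$. By Lemma 3.1(a), the Gaussian measure of $U$ in $\ker Q$ is at least
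$$(1-e^{-t^2/2})^m\ge\exp(-2me^{-t^2/2}).$$
Let $V(u)$ be $u$ minus the point of $U$ nearest to $u$. As $U$ is closed, convex, and symmetric, $V$ is odd and $1$-Lipschitz. Lemma 3.1(b), applied in $\ker Q$, and Jensen's inequality give
$$\mathbb E|V(g)|^2\le\operatorname{rank}Q+8me^{-t^2/2}\le2n\sigma^4\gamma^2.\tag{3.3}$$

Choose a smooth odd function $\psi$ that vanishes on $[-\theta,\theta]$ and satisfies $0\le\psi'\le1$ and $|s-\psi(s)|\le2\theta$ for all $s$. For $X\in\mathcal S_n$, let $\Psi(X)$ be obtained by applying $\psi$ to the eigenvalues of $X$. Then $\|X-\Psi(X)\|\le2\theta$.

In an eigenbasis of $X$, the derivative $\Psi'(X)$ multiplies the $(j,k)$ entry of a matrix by the divided difference of $\psi$ at the $j$th and $k$th eigenvalues [Bh-97, Theorem V.3.3]. These multipliers lie in $[0,1]$, so $\Psi'(X)$ is self-adjoint and has norm at most $1$ on $(\mathcal S_n,\|\cdot\|_2)$. They vanish unless one of the two eigenvalues exceeds $\theta$ in modulus, and there are at most $\|X\|_2^2/\theta^2$ such eigenvalues. In any orthonormal basis the rows and columns of $A_i$ have length at most $1$. Hence
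$$\|\Psi'(X)A_i\|_2^2\le2\|X\|_2^2/\theta^2.\tag{3.4}$$

Put $F(u):=\Psi(TV(u))$. The decomposition
$$Tu=T(u-V(u))+\big(TV(u)-F(u)\big)+F(u)$$
shows that
$$D_\gamma(Tu)\le t\sigma+2\theta/\gamma+D_\gamma(F(u))\le68\varphi(\sigma)+D_\gamma(F(u)).$$
The map $F$ is odd and Lipschitz. For almost every $u$, its derivative $F'(u)=\Psi'(TV(u))\,T\,V'(u)$ is a contraction. Let
$$\sigma'(u):=n^{-1/2}\max_i|F'(u)^*A_i|\le1.$$
By (3.3) and (3.4),
$$\mathbb E\sigma'(g)^2\le\frac{2\,\mathbb E|V(g)|^2}{n\theta^2}\le\frac{\sigma^2}{256}.$$
Since $\mathbb EF(g)=0$, Lemma 3.1(c), the definition of $K$, and the concavity of $\varphi$ yield
$$\mathbb ED_\gamma(F(g))\le\frac\pi2K\,\mathbb E\varphi(\sigma'(g))\le\frac\pi2K\varphi(\sigma/16)\le\frac\pi{16}K\varphi(\sigma).$$
Thus $K\le68+\pi K/16$, and so $K\le85$. $\square$

**Proof of Lemma 3.4.** We may assume that $\delta>0$. Each variable $n^{-1/2}\langle A_ig,Sg'\rangle$ has second moment $\|SA_i\|_2^2/n\le\delta^2$. If $\delta<n^{-1/4}$, then Lemma 3.1(e) gives
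$$\mathbb ED(g\circ Sg')\le C\delta\log n\le C\delta^{1/2},$$
which is sufficient. Assume from now on that $\delta\ge n^{-1/4}$.

Let $\Pi$ be the orthogonal projection of $\mathcal S_n$ onto the span of the $A_i$. Then $D_\gamma(Z)=D_\gamma(\Pi Z)$. For fixed $g$ define $Tv:=\Pi(g\circ Sv)$, so that $T^*A_i=SA_ig$. Put $Y_i:=\|TT^*A_i\|_2$.

Let $(E_k)$ be an orthonormal basis of the range of $\Pi$. The coordinates of $TT^*A_i$ are $g^TE_kS^2A_ig$. Each has variance at most $2\|E_kS^2A_i\|_2^2\le2$. By Bessel's inequality, the squares of their means add up to at most $\|S^2A_i\|_2^2\le n$. Therefore $\mathbb EY_i^2\le3m$, and Lemma 3.1(e) gives
$$\mathbb EY_i^{12}\le Cm^6.\tag{3.5}$$

Let $\lambda_k:=2^k(\kappa/(\gamma\delta))^4$ for $k\ge0$. Let $P_0$ and $P_k$, $k\ge1$, be the spectral projections of $(T^*T)^{1/2}$ for $[0,\lambda_0]$ and $(\lambda_{k-1},\lambda_k]$, respectively. We apply Lemma 3.3, conditionally on $g$, to each contraction $TP_k/\lambda_k$.

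For $k=0$, Lemma 3.1(d) gives
$$\mathbb E\max_i|P_0T^*A_i|\le\mathbb E\max_i|SA_ig|\le\delta\sqrt n+\sqrt{2\log m}\le3\delta\sqrt n.$$
By the concavity of $\varphi$,
$$\mathbb ED_\gamma(TP_0g')\le85\lambda_0\varphi(3\delta/\lambda_0)\le C\delta\sqrt{\log\frac\kappa{\gamma\delta}}.\tag{3.6}$$

For $k\ge1$ we have $\lambda_{k-1}|P_kv|\le\|Tv\|_2$ for all $v$. Hence
$$s_i:=\frac{|P_kT^*A_i|}{\lambda_k\sqrt n}\le\frac{2Y_i}{\lambda_k^2\sqrt n}.$$
Put
$$\sigma_k:=\min\Big\{1,\Big(\frac1{n\gamma^2}\sum_is_i^{12}\Big)^{1/16}\Big\}.$$
At most $n\sigma_k^4\gamma^2$ of the $s_i$ exceed $\sigma_k$, so Lemma 3.3 applies with $\sigma=\sigma_k$. By (3.5),
$$\mathbb E\sigma_k\le C(\kappa^7\gamma^{-2}\lambda_k^{-24})^{1/16}\le C(\kappa/\gamma)\lambda_k^{-3/2}.$$
As $\varphi(\sigma)\le C(\kappa/\gamma)^{1/6}\sigma^{5/6}$, we obtain
$$\sum_{k\ge1}\mathbb ED_\gamma(TP_kg')\le85\sum_{k\ge1}\lambda_k\mathbb E\varphi(\sigma_k)\le C\frac\kappa\gamma\sum_{k\ge1}\lambda_k^{-1/4}\le C\delta.$$
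Adding this to (3.6) and using $\delta\sqrt{\log(e/\delta)}\le C\delta^{1/2}$ completes the proof. $\square$

**Proof of Lemma 3.5.** Let $\Sigma$ have diagonal entries $1$ and off-diagonal entries $\operatorname{arcsinh}(eB_{jk})$. The operator norm is submultiplicative for the entrywise product. Also, the moduli of the Taylor coefficients of $\operatorname{arcsinh}$ are the Taylor coefficients of $\arcsin$. Hence
$$\|\Sigma-I\|\le\arcsin(e/4)<1.$$
Thus $\Sigma$ is positive definite and $\|\Sigma\|\le2$. Let $y(u):=\sin(\Sigma^{1/2}u)$, with the sine applied to each coordinate. This map is odd, and $\|y'(u)\|\le\sqrt2$. For $j\ne k$ the product formula for sines gives
$$\mathbb Ey_j(g)y_k(g)=\tfrac12\big(e^{-1+\Sigma_{jk}}-e^{-1-\Sigma_{jk}}\big)=B_{jk}.\qquad\square$$

**Proof of Lemma 3.6.** Let $\rho_s:=2^{-s}$ and $\gamma_s:=\varepsilon4^{-s}$, where $\varepsilon\in(0,1)$ will depend only on $\Lambda$. We construct random sign vectors $x_s$, matrices $W_s$, and hollow matrices $B_s$ with
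$$\|B_s\|\le\rho_{s+1}^2/4.\tag{3.7}$$

Let $x_0$ be uniformly distributed, and put $u_0:=0$, $h_0:=x_0$, and $W_0:=x_0\circ x_0$. Whenever $W_s$ has been defined, choose measurably a minimizer in the definition of $D_{\gamma_s}(W_s)$, say the one of least Hilbert–Schmidt norm. Let $B_s$ be its hollow part if that satisfies (3.7), and let $B_s:=0$ otherwise.

For $s\ge1$, use Lemma 3.5 and a new Gaussian vector to obtain $y_s\in[-1,1]^n$ with
$$\rho_s^2\,\mathbb E_s(y_s\circ y_s)=-(1-\rho_s)^2B_{s-1}.$$
Here $\mathbb E_s$ denotes expectation conditional on the earlier steps. Put
$$u_s:=(1-\rho_s)x_{s-1}+\rho_sy_s\in[-1,1]^n.$$
Choose the coordinates of $x_s\in\{-1,1\}^n$ independently with mean vector $u_s$, and put $h_s:=x_s-u_s$. Then
$$x_s\circ x_s=(1-\rho_s)^2(x_{s-1}\circ x_{s-1}-B_{s-1})+W_s,\tag{3.8}$$
where
$$W_s:=2\rho_s(1-\rho_s)\,x_{s-1}\circ y_s+\rho_s^2\big(y_s\circ y_s-\mathbb E_s(y_s\circ y_s)\big)+2u_s\circ h_s+h_s\circ h_s.$$

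We compare these vectors with Gaussian vectors. Let $\nu$ be any seminorm on $\mathbb R^n$. For every $n\times n$ matrix $J$,
$$\mathbb E\nu(Jg)\le\|J\|\,\mathbb E\nu(g).\tag{3.9}$$
Indeed, if $\|J\|\le1$, then $g$ has the law of $Jg+(I-JJ^T)^{1/2}g'$, and Jensen's inequality applies. Since $\mathbb E_sy_s=0$, Lemma 3.1(c) and (3.9) give
$$\mathbb E_s\nu(y_s)\le3\,\mathbb E\nu(g).\tag{3.10}$$

Now condition on everything preceding the choice of $x_s$, and let $h_s'$ be an independent copy of $h_s$. For $s\ge1$, each coordinate of $x_s$ differs from that of $x_{s-1}$ with probability at most $\rho_s$. So for every $s\ge0$ the coordinates of $h_s-h_s'$ are independent and symmetric, take values in $\{0,\pm2\}$, and are nonzero with probability at most $\rho:=\min\{1,2\rho_s\}$. If $\xi$ is an independent uniform sign vector, repeated use of Jensen's inequality gives
$$\mathbb E\nu(h_s)\le\mathbb E\nu(h_s-h_s')\le2\,\mathbb E\nu(\eta_\rho\xi)\le3\,\mathbb E\nu(\eta_\rho g)\le3\,\mathbb E\nu(g).\tag{3.11}$$
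The same bounds hold if a fixed set of coordinates of $h_s$ is replaced by zeros. From (3.10), (3.11), and induction we get the unconditional bounds
$$\mathbb E\nu(u_s),\ \mathbb E\nu(x_s)\le6(s+1)\,\mathbb E\nu(g).\tag{3.12}$$

We apply these comparisons to one factor at a time. By (3.10) and (3.12),
$$\mathbb ED_\gamma(x_{s-1}\circ y_s)\le Cs\,\mathbb ED_\gamma(g\circ g').$$
The derivative of $u\mapsto y(u)\circ y(u)$ in the direction $g'$ is $2y(u)\circ y'(u)g'$. Hence Lemma 3.1(c), (3.9), and (3.10) give
$$\mathbb ED_\gamma\big(y_s\circ y_s-\mathbb E_s(y_s\circ y_s)\big)\le C\,\mathbb ED_\gamma(y_s\circ g')\le C\,\mathbb ED_\gamma(g\circ g').$$
By (3.11) and (3.12),
$$\mathbb ED_\gamma(u_s\circ h_s)\le C(s+1)\,\mathbb ED_\gamma(g\circ\eta_\rho g').$$
Finally, $h_s\circ h_s$ is four times the average of $(1_Ih_s)\circ(1_{I^c}h_s)$ over all sets $I$ of coordinates. The two factors are conditionally independent, so (3.11) gives
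$$\mathbb ED_\gamma(h_s\circ h_s)\le C\,\mathbb ED_\gamma(g\circ\eta_\rho g').$$

Together with (3.2), these four estimates show that
$$\mathbb E\sum_{s\ge0}D_{\gamma_s}(W_s)\le C\Lambda\sum_{s\ge0}(s+1)2^{-s/8}\log(e4^s/\varepsilon)\le C\Lambda\log(e/\varepsilon)=:L.$$
Choose $\varepsilon$ so that $32L\varepsilon\le1$, and fix an outcome for which $\sum_sD_{\gamma_s}(W_s)\le L$.

For this outcome the minimizer chosen at step $s$ has norm at most $L\gamma_s$. Its hollow part has norm at most $2L\gamma_s\le\rho_{s+1}^2/4$, so it is the matrix $B_s$. As $D$ vanishes on diagonal matrices, $D(W_s-B_s)\le D_{\gamma_s}(W_s)$. Now (3.8) and induction give
$$D(x_s\circ x_s-B_s)\le L,\qquad s\ge0.$$
Since $B_s\to0$, we have $D(x_s\circ x_s)\le L+1$ for all large $s$. $\square$

## 4. Proofs of the Theorems

**Proof of Theorem 2.1.** For a sign vector $x$ we have $\langle A_ix,x\rangle-\operatorname{tr}A_i=\langle A_i^\circ x,x\rangle$. Replacing $A_i$ by $A_i^\circ/2$, we may assume that the $A_i$ are hollow. We may also assume that $n\ge3$.

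If $m>n^2$, then $\log m\le2\log(m/n)$, and the result follows from Lemma 3.2(a) and a union bound. Otherwise, after adding zero matrices if necessary, we have $3n\le m\le n^2$.

Let $D$ and $\kappa$ be given by (3.1), and put $\ell:=\log\kappa\ge1$ and $\widetilde D:=\ell^{-1/2}D$. Then $\widetilde D_\gamma=\ell^{-1/2}D_{\gamma/\sqrt\ell}$. Apply Lemma 3.4 conditionally on $S=\eta_\rho$, with $\delta^2=n^{-1}\operatorname{tr}\eta_\rho$. Since $\mathbb E\delta^{1/2}\le\rho^{1/4}$, we get
$$\mathbb E\widetilde D_\gamma(g\circ\eta_\rho g')\le C\rho^{1/4}\Big(\frac{\log(\kappa\sqrt\ell/\gamma)}\ell\Big)^{1/2}\le C\rho^{1/8}\log(e/\gamma).$$
Lemma 3.6 gives a sign vector with $\widetilde D(x\circ x)\le C$, that is, $\max_i|\langle A_ix,x\rangle|\le C\sqrt{n\ell}$. $\square$

**Proof of Theorem 2.2.** The adjacency matrix $A_i$ of $G_i$ is hollow, and $\|A_i\|\le\Delta$. If $G_i$ has $e_i$ edges, then the partition defined by a sign vector $x$ separates exactly $e_i/2-\langle A_ix,x\rangle/4$ of them. Apply Theorem 2.1 to the matrices $A_i/\Delta$. $\square$

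**Proof of Theorem 2.3.** Let $M$ be a power of $2$, let $n:=2M$, and index the coordinates by $0,\dots,n-1$. Put
$$r_l(Z):=\sum_{i+j=l,\ i\ne j}Z_{ij},\qquad D(Z):=\max_{1\le l\le M}\frac{|r_l(Z)|}{\sqrt l}.$$
We verify (3.2) with a constant independent of $M$.

Let $N$ run through $1,2,4,\dots,M$. Let $\chi_N$ vanish outside $(N/2,2N)$, equal $1$ at $N$, and be linear on $[N/2,N]$ and on $[N,2N]$. Then $\sum_N\chi_N(l)=1$ for $1\le l\le M$. Put $c_N(Z):=(\chi_N(l)r_l(Z))_l$. This sequence depends only on the upper left $2N\times2N$ corner of $Z$. For sequences $c$ supported in $(N/2,2N)$ define the seminorm
$$K_N(c):=\min_d\big\{N^{-1/2}\|c-d\|_\infty+(\gamma N)^{-1}\|\widehat d\|_\infty\big\},$$
where $d$ runs over the real sequences supported in the same interval.

We first show that for every $N_0\ge8$,
$$D_\gamma(Z)\le C\max_{N<N_0}N^{-1/2}\|c_N(Z)\|_\infty+C\max_{N\ge N_0}K_N(c_N(Z)).\tag{4.1}$$
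For $N<N_0$ let $d_N:=0$. For $N\ge N_0$ let $d_N$ be a minimizer for $K_N(c_N(Z))$, and define $B_N\in\mathcal S_n$ by
$$(B_N)_{ij}=(B_N)_{ji}:=\frac4Nd_N(i+j),\qquad\frac N8\le i<\frac N4\le j<2N,$$
with all other entries zero.

Then $r_l(B_N)=d_N(l)$ for every $l$. Up to reversing the order of its columns, the block defining $B_N$ is a submatrix of a convolution matrix, so $\|B_N\|\le4\|\widehat{d_N}\|_\infty/N$. The intervals $[N/8,2N)$ fall into four families of disjoint intervals. Hence $B:=\sum_NB_N$ satisfies $\|B\|\le4\max_N\|B_N\|$. Moreover, for $1\le l\le M$,
$$r_l(Z-B)=\sum_N\big(c_N(Z)-d_N\big)(l).$$
At most two terms of this sum are nonzero, and they have $N<2l$. This proves (4.1).

Now fix a nonzero diagonal matrix $S$ with entries in $\{0,1\}$, and put
$$\delta^2:=\max_N\frac1{2N}\sum_{j<2N}S_{jj},\qquad N_0:=8(\delta\gamma)^{-4},\qquad Z:=g\circ Sg'.$$
The first maximum in (4.1) involves at most $4N_0$ quadratic polynomials in $(g,g')$, each with second moment at most $2\delta^2$. By Lemma 3.1(e), its expectation is at most $C\delta\log(e/(\delta\gamma))$.

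To treat the second maximum, we bound the mean and the variance of $K_N(c_N(Z))$ for $N\ge N_0$. Let $D^{(N)}$ be the seminorm (3.1) in dimension $2N$ for the functionals $r_l$, $l<2N$. Their matrices are hollow and have norm at most $1$. We add zero matrices so that $\kappa=3$. For $B\in\mathcal S_{2N}$ and $|z|=1$,
$$\Big|\sum_lr_l(B)z^l\Big|=\Big|\sum_{i,j}B^\circ_{ij}z^iz^j\Big|\le4N\|B\|.$$
The sequence $\chi_N$ is a combination of the coefficient sequences of two shifted Fejér kernels, with weights $1$ and $1/2$. Hence $\|\widehat{c_N(B)}\|_\infty\le6N\|B\|$. Taking $d=c_N(B)$, we see that $K_N(c_N(Z))$ is at most $6$ times the value of $D^{(N)}_\gamma$ at the corner of $Z$. Lemma 3.4 therefore gives
$$\mathbb EK_N(c_N(Z))\le C\delta^{1/2}\log(e/\gamma).\tag{4.2}$$

For the variance, take $d$ to consist of the entries of $c$ whose modulus exceeds $\theta:=|c|\gamma^{-1/2}N^{-1/4}$. Then $\|\widehat d\|_\infty\le|c|^2/\theta$, and so
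$$K_N(c)\le2\gamma^{-1/2}N^{-3/4}|c|.$$
For $u,v\in\mathbb R^{2N}$, the sequence $(r_l(u\circ v))_l$ is the convolution of $u$ and $v$ with the diagonal terms removed. Thus $|c_N(u\circ v)|\le2\|\widehat u\|_\infty|v|$. These two inequalities bound the gradient of $K_N(c_N(g\circ Sg'))$ with respect to each of $g$ and $g'$. By Lemmas 3.1(d) and 3.2(b),
$$\operatorname{Var}K_N(c_N(Z))\le C\gamma^{-1}N^{-3/2}\cdot N\log N\le C\gamma^{-1}N^{-1/4}.$$
The sum of these variances over $N\ge N_0$ is at most $C\delta$.

The expectation of a maximum is at most the largest mean plus the square root of the sum of the variances. So (4.1) and (4.2) yield
$$\mathbb ED_\gamma(g\circ Sg')\le C\delta^{1/2}\log(e/\gamma).$$
This is also true for $S=0$. For $S=\eta_\rho$ we have
$$\mathbb E\delta^2\le\rho+\sum_N\Big(\frac\rho{2N}\Big)^{1/2}\le C\rho^{1/2},$$
and hence $\mathbb E\delta^{1/2}\le C\rho^{1/8}$. This proves (3.2).

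By Lemma 3.6 there are signs with $|\sum_{i+j=l}x_ix_j|\le C\sqrt l$ for $1\le l\le M$; the diagonal term contributes at most $1$. Letting $M\to\infty$ and passing to a coordinatewise convergent subsequence, we obtain the first assertion.

Let $X(z):=\sum_jx_jz^j$ and
$$\mathcal A:=\{2j:x_j=1\}\cup\{2j+1:x_j=-1\}.$$
The generating function of $\mathcal A$ is $a(z)=\frac12\big((1-z)^{-1}+(1-z)X(z^2)\big)$. Therefore
$$4\sum_lR_{\mathcal A}(l)z^l=(1-z)^{-2}+2X(z^2)+(1-z)^2X(z^2)^2,$$
and comparing coefficients gives the second assertion.

Finally, suppose that a set with generating function $a$ satisfies
$$a(z)^2=\tfrac14(1-z)^{-2}+\sum_le_lz^l,\qquad e_l=o(\sqrt l).$$
Then $a(r^2)\sim\frac12(1-r^2)^{-1}$ as $r\to1^-$. By Parseval's formula and the Cauchy–Schwarz inequality, however,
$$a(r^2)=\frac1{2\pi}\int_0^{2\pi}|a(re^{it})|^2\,dt\le\frac1{4(1-r^2)}+\Big(\sum_le_l^2r^{2l}\Big)^{1/2}=\frac{1+o(1)}{4(1-r^2)}.$$
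This is a contradiction. $\square$

**Proof of Theorem 2.4.** Let $n=k^3$, and divide the coordinates into $k^2$ blocks of length $k$. Let $A$ be the orthogonal projection onto the vectors that are constant on each block. If $s\in\mathbb Z^{k^2}$ is the vector of block sums of a sign vector $x$, then
$$\langle Ax,x\rangle-\operatorname{tr}A=|s|^2/k-k^2.$$
So the first alternative holds unless $|s|^2>n/2$.

Fix such an $s$, and let $q:=\lfloor(\log n)/24\rfloor$. For large $n$ we have $s_j^2\le k^2\le n/(4q)$. Hence the indices $j$ can be divided greedily into $q$ groups, each with $\sum s_j^2\ge n/(4q)$.

Let $\beta$ be uniformly distributed in $\{-1,1\}^{k^2}$. The fourth moment of a signed sum is at most three times the square of its second moment. By the Paley–Zygmund inequality and symmetry, the sum of $\beta_js_j$ over any one group is therefore at least $\frac14\sqrt{n/q}$ with probability at least $3/32$. Since the groups are independent,
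$$\mathbb P\big(\langle\beta,s\rangle\ge\tfrac14\sqrt{qn}\big)\ge(3/32)^q\ge n^{-1/10}.$$

Take $n$ independent copies $\beta_1,\dots,\beta_n$. There are at most $(k+1)^{k^2}$ possible vectors $s$, and
$$(k+1)^{k^2}\exp(-n^{9/10})<1$$
for large $n$. So the $\beta_i$ can be chosen such that $\max_i\langle\beta_i,s\rangle\ge\frac14\sqrt{qn}$ for every vector of block sums with $|s|^2>n/2$. Let $b_i$ be equal to the $j$th coordinate of $\beta_i$ throughout the $j$th block. Then $\langle b_i,x\rangle=\langle\beta_i,s\rangle$, and the second alternative holds. $\square$
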